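\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{conj}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
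\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gd}{\check{\mathfrak{g}}}
\newcommand{\hd}{\check{\mathfrak{h}}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\KDP}{K(DP_{I_G\times I_H}(\Pi(F)))}
\newcommand{\hk}{\overset{\leftarrow}{H}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[The theta bimodule at the Iwahori level]{The geometric theta bimodule at the Iwahori level for all dual pairs $(\GL_n,\GL_m)$}
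\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric local theta correspondence of type II at the Iwahori level gives a bimodule over the affine extended Hecke algebras of $\GL_n$ and $\GL_m$. For all $n\le m$ we identify it, over $\Z[s,s^{-1}]$, with the equivariant K-group of a variety of Steinberg type on the Langlands dual side. This extends a theorem of Farang-Hariri for $n=1$. We then decide her conjecture, which describes the bimodule by the smaller stack attached to the Arthur parameter. For the convolution actions, and with a free choice of the Kazhdan--Lusztig--Ginzburg isomorphisms, the conjecture holds if and only if $m=n+1$ or $m=n=1$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

The subject of this paper is the bimodule which governs the geometric local theta correspondence of type II at the Iwahori level. We have two goals. The first is to compute this bimodule on the Langlands dual side for every pair $(\GL_n,\GL_m)$. The second is to find exactly for which pairs the description conjectured by Farang-Hariri in \cite{FH} is valid.

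\medskip
On irreducible representations, the correspondence of type II was made explicit by M\'inguez \cite{Min}. Its geometric form in the unramified case is due to Lysenko \cite{Lys}, and the Iwahori level was set up in \cite{FH13,FH}. Let us recall that setting. Let $G=\GL_n$ and $H=\GL_m$ with $1\le n\le m$, and put $k=m-n$. Let $\Pi(F)$ be the space of $n\times m$ matrices over a field $F$ of Laurent series. The shifted $I_G\times I_H$-equivariant perverse sheaves on $\Pi(F)$ have a Grothendieck group $\KDP$. It is a bimodule over the affine extended Hecke algebras $\HH_G$ and $\HH_H$, with coefficients in $A=\Z[s,s^{-1}]$.

On the dual side write $\check G=\GL(V)$ and $\check H=\GL(W)$, where $W=V\oplus V_0$, and let $x$ be a regular nilpotent endomorphism of $V_0$. Consider the triples $(z,E,D)$ where $z\in\End(V)$ is nilpotent, $E$ is a $z$-stable complete flag in $V$, and $D$ is a $(z+x)$-stable complete flag in $W$. Let $\cX$ be the quotient of this variety by $\check G\times\Gm$. Both Hecke algebras act on $K(\cX)$ by convolution, through the isomorphism of Kazhdan--Lusztig and Ginzburg \cite{KL,CG}.

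\begin{conj}[{\cite[Conjecture F]{FH}}]
The bimodules $K(\cX)$ and $\KDP$ are isomorphic.
\end{conj}

The principal result of \cite{FH}, Theorem G, concerns $n=1$. In that case all orbit closures are lattices and the spherical vector generates the bimodule. Neither property holds for $n\ge2$.

\medskip
We begin, in \S\ref{s:model} and \S\ref{s:structure}, with an algebraic description. Let $\cI$ be the bimodule induced from the regular bimodule of $\HH_G$ and the trivial representation of $\GL_k$. In \eqref{eq:eta} we define explicit elements $\eta_0,\dots,\eta_n$ of $\cI$.

\begin{thma}[Proposition \ref{p:ch} and Theorem \ref{t:A}]
The bimodule $\KDP$ is isomorphic to the sub-bimodule of $\cI$ generated by $\eta_0,\dots,\eta_n$.
\end{thma}

In \S\ref{s:Y} we enlarge $\cX$. A point of
\[
\Sigma=\End(V)\oplus V\oplus V^*\oplus\C^k
\]
determines endomorphisms $z$ of $V$ and $y$ of $W$. If $k\ge1$, then $y$ runs through a transversal slice to the orbit of $x$, and $z$ is its block in $\End(V)$. If $k=0$, then $y=z+v\otimes\xi$ with $(v,\xi)\in V\oplus V^*$. Let $\cY$ classify a point of $\Sigma$, a $z$-stable flag and a $y$-stable flag. Our main result is proved in \S\ref{s:main}.

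\begin{thmb}[Theorem \ref{t:B}]
For all $n\le m$ there is an isomorphism of bimodules over $\Z[s,s^{-1}]$
\[
K^{\check G\times\Gm}(\cY)\iso\KDP
\]
which sends the structure sheaf to the constant perverse sheaf $I_0$ on the standard lattice. It matches the filtration by $\dim\C[z]v$ with the filtration by the corank of a matrix.
\end{thmb}

By specialization this also describes the Iwahori invariants of the Weil representation over any non-Archimedean local field (Corollary \ref{c:local}). In \S\ref{s:X} we return to the conjecture.

\begin{thmc}[Theorem \ref{t:C}]
If $m=n+1$ or $m=n=1$, the conjecture holds over $\Z[s,s^{-1}]$, for an explicit normalization of the Kazhdan--Lusztig--Ginzburg isomorphisms. For every other pair it fails for all normalizations, even after specializing $s$ to $q^{1/2}$.
\end{thmc}

The negative part includes $n=1$, $m\ge3$, so we must explain how it relates to \cite[Theorem G]{FH}. For $n=1$, the group $K(\cX)$ is the equivariant K-group of the Springer fiber of $x$. In \cite[\S9]{FH} the action of $\HH_H$ on this group is prescribed by asking that restriction from the polynomial representation be equivariant. The theorem proved there identifies the theta bimodule, after specialization, with the resulting quotient of the polynomial representation. That action is not the convolution action. The quotient in question is the K-group of $\cY$, so the extension of that theorem to all $n$ is Theorem B.

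\medskip
The space $\Sigma$ is not our discovery: it is the one predicted by relative Langlands duality \cite{BZSV}. For $n<m$, Fu \cite{Fu} describes the unramified derived Weil category by the Slodowy slice of $x$; he attributes the case $n=m$ to T.-H.~Chen and J.~Wang. At the Iwahori level, varieties such as $\cY$ occur in \cite{FGT} and in a conjecture of Devalapurkar. Lin, Pham and Yu \cite{LPY} deduce a form of that conjecture from the unramified one, for the subcategory generated by the spherical objects. This does not give Theorem B for $n\ge2$: Steinberg representations of $G(F)$ are quotients of the Weil representation, so the spherical vectors do not generate. The closest analogue of Theorem B known to us is Shtotland's isomorphism for $\GL_{2n}/\mathrm{Sp}_{2n}$ \cite{Sh}. The theta bimodule over a finite field is treated in \cite{MQYZ}. Our results concern Grothendieck groups; we do not prove an equivalence of categories.

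\section{Notation}\label{s:not}

We put $A=\Z[s,s^{-1}]$, $\bq=s^2$ and $k=m-n$. Whenever an integer $0\le d\le n$ is under consideration, $r$ denotes $n-d$. We write $\fS_{(a,b]}$ for the symmetric group of $\{a+1,\dots,b\}$, $\fS_n$ for $\fS_{(0,n]}$, $s_i$ for the simple transpositions, and $w_0$ for the longest element of $\fS_n$.

When we speak of sheaves, $F$ is the field of Laurent series in $t$ over an algebraically closed field of characteristic $p>2$, as in \cite{FH}. When we speak of functions on $\Pi(F)$, it is any non-Archimedean local field, with uniformizer $t$ and residue field of cardinality $q$. Its ring of integers is $\cO$. Let $L$ and $U$ be free $\cO$-modules with bases $l_1,\dots,l_n$ and $u_1,\dots,u_m$, and let $\Pi=L\otimes U$. Extend the indices to $\Z$ by $l_{i-n}=tl_i$ and $u_{j-m}=tu_j$, and put $u_{-\infty}=0$. The Iwahori subgroups $I_G$ and $I_H$ are the stabilizers of the chains $L_i=\sum_{a\le i}\cO l_a$ and $U_j=\sum_{a\le j}\cO u_a$.

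\medskip
The $A$-algebra $\HH_G$ is generated by $T_1,\dots,T_{n-1}$ and commuting invertible elements $X_1,\dots,X_n$. The relations are the braid relations and
\[
(T_i+1)(T_i-\bq)=0,\qquad T_iX_iT_i=\bq X_{i+1},\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1).
\]
Its center is $R=A[X_1^{\pm1},\dots,X_n^{\pm1}]^{\fS_n}$. Put $C_i=T_i+1$ and $\tau_i=s^{-1}T_i$. In the Iwahori--Matsumoto basis, $X^\mu=s^{-\ell(t^\mu)}T_{t^\mu}$ when $\mu_1\le\dots\le\mu_n$. If $\varpi$ is the element of length zero given by $l_i\mapsto l_{i-1}$, then
\begin{equation}\label{eq:X}
X_i=\tau_i^{-1}\cdots\tau_{n-1}^{-1}\,\varpi\,\tau_1\cdots\tau_{i-1}.
\end{equation}
The Iwahori--Matsumoto involution is the $A$-algebra automorphism $C_i\mapsto1+\bq-C_i$, $X_i\mapsto X_i^{-1}$. The corresponding elements of $\HH_H$ are written $T'_j,C'_j,\tau'_j,\varpi',Y_j$. A \emph{bimodule} is a left module over $\HH_G\otimes_A\HH_H$.

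\medskip
Dual groups are taken over $\C$, and $\bG=\check G\times\Gm$. The standard character of $\Gm$ is $s$, so $R$ is the representation ring of $\bG$. For a $\bG$-scheme $M$, we write $K(M)$ for the Grothendieck group of $\bG$-equivariant coherent sheaves. It depends only on the reduced scheme. We use freely the following facts from \cite[Chapter 5]{CG}: the exact sequence of a closed subset and its complement, the Thom isomorphism, the induction isomorphism, and the fact that a group may be replaced by a Levi factor.

\section{Combinatorial model of the Schwartz space at the Iwahori level}\label{s:model}

Let $\cR\subset\Pi(F)$ be the set of matrices with entries in $\{0\}\cup t^{\Z}$ and at most one non-zero entry in each row and each column. We write $w=[w_1,\dots,w_n]$ for $\sum_il_i\otimes u_{w_i}$. Here $w_i\in\Z\cup\{-\infty\}$, and the finite $w_i$ are distinct modulo $m$. We call this the row notation. Exchanging $L$ and $U$ gives the column notation.

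\begin{lemma}\label{l:orbits}
The $I_G\times I_H$-orbit of any $v\in\Pi(F)$ contains exactly one point $w$ of $\cR$. The class of $w$ modulo $t^N\Pi$ depends only on that of $v$.
\end{lemma}

\begin{proof}
Among the entries of $v$ of least valuation, take those in the lowest row, and among these take the rightmost. Using this pivot, $I_G$ clears its column and $I_H$ clears its row. We scale the pivot to a power of $t$ and continue with the remaining rows and columns. This proves existence.

View $v$ as a map $U^*(F)\to L(F)$. Let $u_j^*$ be the dual basis, extended by $u^*_{j+m}=tu^*_j$, and put $M_j=v(\sum_{a\ge j}\cO u_a^*)$. The vanishing of
\[
(M_j\cap L_i)/(M_{j+1}\cap L_i+M_j\cap L_{i-1})
\]
depends only on the orbit of $v$. For $v=w$ and $1\le i\le n$, this quotient is non-zero exactly when $w_i=j$. This proves uniqueness. Finally, if the elimination is applied to a matrix congruent to $w$ modulo $t^N$, no step changes its class modulo $t^N$.
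\end{proof}

Let $\cS$ be the $A$-module of functions $f:\cR\to A$ which, for some $N$, vanish outside $t^{-N}\Pi$ and depend only on $w$ modulo $t^N\Pi$. Write $\delta_w$ for the characteristic function of $w$. For a given $i<n$, let $w^-$ (resp.\ $w^+$) be obtained from $w$ by putting $w_i,w_{i+1}$ in decreasing (resp.\ increasing) order. Define operators on all functions $\cR\to A$, viewed as possibly infinite combinations of the $\delta_w$, by
\begin{equation}\label{eq:action}
(C_if)(w)=f(w^-)+\bq f(w^+),\qquad
\varpi\,\delta_{[w_1,\dots,w_n]}=s^m\delta_{[w_2,\dots,w_n,w_1-m]}.
\end{equation}
Define $C'_j$ and $\varpi'$ in the same way in the column notation, with $n$ and $m$ exchanged. These operators preserve $\cS$. They are an affine version of those of Solomon \cite{Sol}. We will often use the special cases
\begin{equation}\label{eq:up}
T_i\delta_w=\delta_{s_iw}\ \text{ if }w_i>w_{i+1},\qquad
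T_i\delta_w=\bq\,\delta_w\ \text{ if }w_i=w_{i+1}=-\infty .
\end{equation}

\begin{proposition}\label{p:functions}
These formulas make $\cS$ a bimodule. Let $F$ be a local field, and let $\Lambda$ be a commutative $A$-algebra in which $\bq=q$. Then $\cS\otimes_A\Lambda$ is the bimodule of $I_G\times I_H$-invariant $\Lambda$-valued Schwartz functions on $\Pi(F)$, for the action $(gf)(v)=|\det_{\Pi}g|^{-1/2}f(g^{-1}v)$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:orbits}, restriction to $\cR$ identifies the two spaces. The formula for $\varpi$ holds because $\varpi\Pi$ has colength $m$ in $\Pi$.

Let $\mathsf P_i$ be the parahoric subgroup generated by $I_G$ and $s_i$. The operator $C_i$ sums over $I_G\backslash\mathsf P_i\cong\PP^1$. Suppose $w_i>w_{i+1}$. The points of $\PP^1$ other than the base point transform the rows $(u_{w_i},u_{w_{i+1}})$ into $(u_{w_{i+1}},u_{w_i}+au_{w_{i+1}})$. The substitution $u_{w_i}\mapsto u_{w_i}+au_{w_{i+1}}$ belongs to $I_H$. Hence, for any $w$,
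\begin{equation}\label{eq:P1}
\begin{gathered}
\text{one point of $\PP^1$ sends $w$ into the orbit of $w^-$,}\\
\text{and its complement sends $w$ into the orbit of $w^+$.}
\end{gathered}
\end{equation}
This gives the formula for $C_i$, and $H$ is treated symmetrically. Each relation of $\HH_G\otimes_A\HH_H$ amounts to identities between Laurent polynomials in $s$. They hold at $s=q^{1/2}$ for every prime power $q$, hence in $A$.
\end{proof}

We now pass to sheaves. The category $P_{I_G\times I_H}(\Pi(F))$ of \cite[\S3]{FH} is the limit of the categories of equivariant perverse sheaves on $\Pi_N=t^{-N}\Pi/t^N\Pi$. By \cite[Theorem B]{FH}, its simple objects are the IC-sheaves $\IC^w$ of the orbits of the matrices $w\in\cR$ of rank $n$. They form an $A$-basis of $\KDP$, where $s$ acts by the shift $[-1]$. By the decomposition theorem, the Hecke functors $\hk_G,\hk_H$ of \cite[\S4]{FH} attached to simple perverse sheaves preserve direct sums of shifted simple objects. This defines the bimodule structure. The IC-sheaves $L_{s_i}$ and $L_\varpi$ on the affine flag variety represent $s^{-1}C_i$ and $\varpi$.

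For an equivariant complex $\cK$ on $\Pi_N$ put
\[
\ch(\cK)(w)=s^{Nnm}\sum_i\dim\mathcal H^i(\cK)_w\,s^i
\]
for $w\in t^{-N}\Pi$, and extend by zero. This is compatible with the transition functors.

\begin{proposition}\label{p:ch}
The map $\ch:\KDP\to\cS$ is an isomorphism of bimodules. It sends $I_0$ to the characteristic function $1_\Pi$.
\end{proposition}

\begin{proof}
The functions attached to the IC-sheaves of the orbits in $\Pi_N$ are triangular with respect to the characteristic functions of the orbits, with powers of $s$ on the diagonal. By Lemma \ref{l:orbits}, $\ch$ is therefore bijective.

For equivariance we use a parity argument, as for flag varieties in \cite{Spr}. Call $\cK$ \emph{good} if all its stalks are concentrated in degrees of the same parity. The functor attached to $L_\varpi$ is translation by $\varpi$, shifted so as to preserve perversity. It and its inverse preserve good complexes, and it acts on $\ch$ by \eqref{eq:action}.

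The stabilizer of $v\in\Pi_N$ is defined by $gv=v\,{}^th^{-1}$. In the coordinates $(g,h^{-1})$ it is open in a vector space, hence connected. So the cohomology sheaves of $\cK$ are constant on the two strata of $\PP^1$ in \eqref{eq:P1}. The stalk of $\hk_G(L_{s_i},\cK)[-1]$ at $w$ is thus an extension of $\cK_{w^-}$ by a complex with the cohomology of $\cK_{w^+}[-2]$. If $\cK$ is good, the connecting maps vanish. Then $\hk_G(L_{s_i},\cK)$ is good, with character $s^{-1}C_i\ch(\cK)$. The same holds for $H$.

It remains to show that every $\IC^w$ is good. Put $w_{i+n}=w_i-m$. We use induction on the finite number of pairs $(i,j)$ with $1\le i\le n$, $i<j$ and $w_i<w_j$. If there are none, the lattice $\bigoplus_{i=1}^nl_i\otimes U_{w_i}$ equals $\sum_iL_i\otimes U_{w_i}$, so it is stable under $I_G\times I_H$. The $I_H$-orbit of $w$ is dense in it, because the $w_i$ are distinct modulo $m$. Hence $\IC^w$ is a shifted constant sheaf on a lattice. Otherwise, after translating by a power of $\varpi$, we have $w_i<w_{i+1}$ for some $1\le i<n$. By induction $\hk_G(L_{s_i},\IC^{s_iw})$ is good. This complex is semisimple, is supported on the closure of the orbit of $w$, and has non-zero stalk at $w$. So a shift of $\IC^w$ is a direct summand of it.
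\end{proof}

\section{Structure of the bimodule \texorpdfstring{$\cS$}{S}}\label{s:structure}

Let $\cI$ be the bimodule with one generator $\one$ and the relations
\begin{equation}\label{eq:rel}
\begin{aligned}
T'_i\one&=T_i\one&&(1\le i<n),&\qquad Y_i\one&=X_i\one&&(1\le i\le n),\\
T'_j\one&=\bq\one&&(n<j<m),& Y_{n+j}\one&=s^{2j-k-1}\one&&(1\le j\le k).
\end{aligned}
\end{equation}
For $0\le d\le n$ put
\begin{equation}\label{eq:eta}
P_d=\prod_{i=1}^{r}(1-s^{-k-1}X_i),\qquad h_d=\sum_uT'_u,\qquad\eta_d=P_d\,h_d\one,
\end{equation}
where $u$ runs through the representatives of minimal length of $\fS_{(r,m]}/\fS_{(n,m]}$. The element $P=P_0$ is central. Let $\cJ_{\le d}\subset\cI$ be the sub-bimodule generated by $\eta_0,\dots,\eta_d$, and put $\cJ=\cJ_{\le n}$.

Let $\cR_d\subset\cR$ consist of the matrices of rank $r$, and let $\cS_{\le d}$ consist of the functions in $\cS$ which vanish in rank $<r$. This is the usual rank filtration of the Weil representation, see \cite{Min}. Its terms are sub-bimodules.

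\begin{theorem}\label{t:A}
The bimodule $\cI$ is free of rank $n!\,m!/k!$ over $R$, and it identifies with $\cS_{\le0}$. Multiplication by $P$ is an isomorphism $\cS\iso\cJ$. It maps $\cS_{\le d}$ onto $\cJ_{\le d}$, and $1_\Pi$ to $s^{n(n-1)}\eta_n$.
\end{theorem}

The proof needs four lemmas. Let $\phi_d\in\cS_{\le d}$ be the characteristic function of
\[
\{w\in\cR\mid(w_1,\dots,w_r)=(r,\dots,1),\ \ w_i\le0\text{ for }i>r\}.
\]
Write $A[\cR_d]$ for the module of finitely supported functions on $\cR_d$.

\begin{lemma}\label{l:filt}
Restriction gives $\cS_{\le d}/\cS_{\le d-1}\iso A[\cR_d]$. The bimodule $\cS_{\le d}$ is generated by $\phi_0,\dots,\phi_d$.
\end{lemma}

\begin{proof}
Let $f\in\cS_{\le d}$ have level $N$. If $w\in\cR_d$ has a non-zero entry in $t^N\cO$, it is congruent to a matrix of smaller rank, so $f(w)=0$. Thus $f|_{\cR_d}$ has finite support. The restriction of $\phi_d$ is a single $\delta_w$. The two extended affine Weyl groups together act transitively on $\cR_d$. By \eqref{eq:action}, \eqref{eq:up} and the invertibility of the generators, this $\delta_w$ generates $A[\cR_d]$.
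\end{proof}

Put $R_d=A[x_1^{\pm1},\dots,x_r^{\pm1}]^{\fS_r}$ and $\nu_d=\binom nr\binom mr(r!)^2$. The homomorphism
\begin{equation}\label{eq:Rd}
R\to R_d,\qquad f\mapsto f(x_1,\dots,x_r,s^{k+1},s^{k+3},\dots,s^{k+2d-1})
\end{equation}
is surjective, as one sees on elementary symmetric functions.

\begin{lemma}\label{l:count}
Let $M$ be an $R_d$-module generated by $\nu_d$ elements. If $M\to A[\cR_d]$ is an $R$-linear surjection, then it is bijective and $M$ is free of rank $\nu_d$ over $R_d$.
\end{lemma}

\begin{proof}
It suffices to prove injectivity when $M$ is free of rank $\nu_d$. At $s=1$, the element $X_i$ acts on $\Z[\cR_d]$ by multiplying the $i$-th row by $t$. There are $\binom nr\binom mrr!$ choices for the positions of the non-zero entries, and each contributes a copy of $\Z[x_1^{\pm1},\dots,x_r^{\pm1}]$. So $\Z[\cR_d]$ is free of rank $\nu_d$ over $R_d/(s-1)$, and our map is bijective modulo $s-1$. Since $A[\cR_d]$ has no $(s-1)$-torsion, the kernel $M'$ satisfies $M'=(s-1)M'$. Hence $M'\subset\bigcap_j(s-1)^jM=0$.
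\end{proof}

The next lemma describes the part of full rank; compare \cite{FH13}.

\begin{lemma}\label{l:open}
The element $\phi=(T'_{w_0})^{-1}\phi_0$ satisfies \eqref{eq:rel}, and $\one\mapsto\phi$ is an isomorphism $\cI\iso\cS_{\le0}$. These modules are free of rank $\nu_0=n!\,m!/k!$ over $R$.
\end{lemma}

\begin{proof}
We have $\phi_0=\delta_w$, where $w$ is $[n,\dots,1]$ in the row notation and $[n,\dots,1,-\infty,\dots,-\infty]$ in the column notation. By \eqref{eq:up}, $T_i\phi_0=T'_{n-i}\phi_0$ for $i<n$, and $T'_j\phi_0=\bq\phi_0$ for $j>n$. If $k\ge1$, then
\[
Y_m\phi_0=\varpi'\tau'_1\cdots\tau'_{m-1}\phi_0=s^n\cdot s^{-n}\cdot s^{k-1}\phi_0 .
\]
In the column notation, $s^{-m}\varpi\phi_0$ and $s^{-n}\varpi'\phi_0$ are the characteristic functions of
\[
[n-1,\dots,1,0,-\infty,\dots,-\infty]\quad\text{and}\quad[n-1,\dots,1,-\infty,\dots,-\infty,0].
\]
Hence $\varpi'\phi_0=\tau'_{m-1}\cdots\tau'_n\varpi\phi_0$. With $c=\tau'_1\cdots\tau'_{n-1}$, this reads $\varpi\phi_0=Y_nc^{-1}\phi_0$ by \eqref{eq:X}. The two actions commute, so
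\[
X_n\phi_0=\varpi\tau_1\cdots\tau_{n-1}\phi_0=c\,Y_nc^{-1}\phi_0=T'_{w_0}Y_n(T'_{w_0})^{-1}\phi_0 .
\]
For the last equality, note that $c^{-1}T'_{w_0}$ lies in the Hecke algebra of $\fS_{n-1}$, which commutes with $Y_n$.

Conjugation by $T'_{w_0}$ exchanges $T'_i$ and $T'_{n-i}$, and fixes $T'_j$ and $Y_j$ for $j>n$. So $\phi$ satisfies the relations for all the $T'$, for $Y_n$ and for $Y_m$. The others follow from $Y_j=(\tau'_j)^{-1}Y_{j+1}(\tau'_j)^{-1}$ and the same formula for $X_j$.

By \eqref{eq:rel}, $\cI$ is spanned over $A[X^{\pm1}]$ by the $T'_u\one$, with $u$ running through the minimal representatives of $\fS_m/\fS_{(n,m]}$. So it has $\nu_0$ generators over $R$. Lemmas \ref{l:filt} and \ref{l:count} finish the proof.
\end{proof}

From now on we identify $\one$ with $\phi$. Thus $\phi_0=T'_{w_0}\one=T_{w_0}\one$.

\begin{lemma}\label{l:key}
We have $P\,1_\Pi=h_n\phi_0$. For every $d$ there is a unit $a_d$ of $\HH_G$ such that $P\phi_d=a_d\eta_d$.
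\end{lemma}

\begin{proof}
The first identity is the rectangular form of Tamagawa's \cite{Tam}. It suffices to check it over local fields. By the compatibility of the Bernstein and Satake isomorphisms \cite[\S4]{HKP}, the $j$-th elementary symmetric function of the $X_i$ acts on $G(\cO)$-invariants as $s^{-j(n-j)}$ times the $j$-th minuscule Hecke operator. Since $-(k+1)j-j(n-j)+mj=j(j-1)$, we get
\[
P\,1_\Pi=\sum_{j=0}^n(-1)^jq^{j(j-1)/2}\sum_{L'}1_{L'\otimes U},
\]
where $tL\subset L'\subset L$ and $L/L'$ has length $j$. Let $v\in\Pi$ have rank $n-b$ modulo $t$. The value at $v$ is $\sum_j(-1)^jq^{j(j-1)/2}\binom bj_q$, which is $1$ for $b=0$ and $0$ otherwise. So $P1_\Pi$ is the sum of the $\delta_w$ with all $w_i\in\{1,\dots,m\}$. By \eqref{eq:up} for $H$, this sum is $h_n\phi_0$.

For the second assertion we may take $a_0=T_{w_0}$, so let $d\ge1$. A bar will mark objects attached to the pair $(\GL_d,\GL_{d+k})$. For $\bar w\in\bar\cR\cap t\bar\Pi$, let $\iota(\bar w)$ be the block diagonal matrix formed by the antidiagonal permutation matrix of size $r$, followed by $\bar w$. Denote also by $\iota$ the extension by zero of functions supported on $t\bar\Pi$. Then $\phi_d=\iota(1_{t\bar\Pi})$, $\iota\bar T_i=T_{r+i}\iota$ and $\iota\bar T'_j=T'_{r+j}\iota$.

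If $w=\iota(\bar w)$, then $w_{r+1}$ is smaller than $w_1,\dots,w_r$. So \eqref{eq:up} gives
\[
\varpi\tau_1\cdots\tau_r\,\delta_w=s^{m-r}\delta_{[w_1,\dots,w_r,w_{r+2},\dots,w_n,w_{r+1}-m]}=\iota(\bar\varpi\delta_{\bar w}).
\]
By \eqref{eq:X} it follows that $\iota\bar X_i=X_{r+i}\iota$. Now take the first identity for the small pair, translate it by the scalar $t$, and apply $\iota$. We obtain
\[
\prod_{i>r}(1-s^{-k-1}X_i)\,\phi_d=h_d\,\delta_{[r,\dots,1,\,n-m,\dots,r+1-m]}=s^{-dm}h_d\,\varpi^d\phi_0=a_dh_d\one,
\]
where $a_d=s^{-dm}\varpi^dT_{w_0}$.

Let $w_M$ be the longest element of $\fS_r\times\fS_{(r,n]}$. The element $\varpi^dw_0w_M$ is $t^\mu$ for $\mu=(0,\dots,0,1,\dots,1)$, with $d$ entries equal to $1$. Hence
\[
\varpi^dT_{w_0}=s^{rd}X_{r+1}\cdots X_n\,T_{w_M}.
\]
So $a_d$ commutes with $P_d$, and multiplying the previous identity by $P_d$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
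A non-zero $f\in\cS$ is non-zero on $\cR_0$, which is dense in $\cR$. Choose $w\in\cR_0$ in its support such that the sum of the exponents of $t$ is minimal. Each $X_i$ raises this sum by one, so $(Pf)(w)=f(w)\ne0$. Thus $P$ is injective on $\cS$. By Lemmas \ref{l:filt}, \ref{l:open} and \ref{l:key}, $P\cS_{\le d}=\cJ_{\le d}$. Finally $P1_\Pi=T_{w_0}\eta_n$, and $T_{w_0}$ acts on $1_\Pi$ by $s^{n(n-1)}$.
\end{proof}

\section{The variety \texorpdfstring{$\cY$}{Y} and its K-theory}\label{s:Y}

\subsection{Definitions}
Let $\dim V=n$, let $V_0$ have the basis $e_1,\dots,e_k$, and put $W=V\oplus V_0$. Define $x$ by $xV=0$, $xe_j=e_{j+1}$ for $j<k$, and $xe_k=0$. An element $(g,s)$ of $\bG$ acts on $V$ by $g$ and on $e_j$ by $s^{2j-k-1}$. This is the morphism $\check G\times\Gm\to\check H$ of \cite[\S8]{FH}. The group $\bG$ acts on $\gd=\End(V)$ and $\hd=\End(W)$ by conjugation multiplied by $s^{-2}$.

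For a point $(z,v,\xi,c)$ of $\Sigma=\gd\oplus V\oplus V^*\oplus\C^k$, put $e=e_1$ if $k\ge1$, and $e=v$ if $k=0$. Define $y\in\hd$ by
\[
y|_V=z+e\otimes\xi,\qquad ye_j=e_{j+1}\quad(j<k),\qquad ye_k=v+\sum_jc_je_j,
\]
where the last two conditions are void for $k=0$. The maps $z$ and $y$ are equivariant for the linear action
\[
(g,s)\cdot(z,v,\xi,(c_j))=\bigl(s^{-2}gzg^{-1},\ s^{-k-1}gv,\ s^{-k-1}\xi g^{-1},\ (s^{2(j-k-1)}c_j)\bigr).
\]

Let $\cB=\cB_{\check G}\times\cB_{\check H}$ classify the pairs of complete flags
\[
V=E^0\supset\dots\supset E^n=0,\qquad W=D^0\supset\dots\supset D^m=0 .
\]
Write $\fb_E\supset\fn_E$ and $\fb_D\supset\fn_D$ for the Borel subalgebras and their nilradicals. For a locally closed subvariety $M\subset\Sigma$, let $\cY(M)\subset M\times\cB$ be the subscheme defined by $z\in\fb_E$ and $y\in\fb_D$. We put $\cY=\cY(\Sigma)$. On the nilpotent cone $\cN\subset\gd\subset\Sigma$ we have $y=z+x$, so
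\[
K(\cX)=K(\cY(\cN)).
\]

Assume $M$ invariant. Let $X_i$ and $Y_j$ act on $K(\cY(M))$ by tensor product with the line bundles $E^{i-1}/E^i$ and $D^{j-1}/D^j$. Let $\pi_i$ be the $\PP^1$-bundle which forgets $E^i$. Consider the subscheme of $M\times\cB$ where all members of the two flags other than $E^i$ are stable. On it, $z$ induces a section of
\[
\bq^{-1}\Hom(E^i/E^{i+1},E^{i-1}/E^i)
\]
whose zero scheme is $\cY(M)$. We define $C_i\gamma$ as the tensor product of $\pi_i^*\pi_{i*}\gamma$ with the Koszul complex of this section. We define $\pi'_j$ and $C'_j$ in the same way from $y$ and $D$.

These operators are $R$-linear. They commute with direct images from closed subsets of $M$ and with restrictions to open subsets. For $M=\cN$ they give the convolution actions on $K(\cX)$, see \S\ref{ss:conv}. Until the Hecke relations have been verified, the word ``generated'' refers to $A$ and the operators $X_i^{\pm1},Y_j^{\pm1},C_i,C'_j$.

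\medskip
Put $\cP=K(\cB)$. It is the quotient of $A[X^{\pm1},Y^{\pm1}]$ which equates the symmetric functions of $Y$ with those of the weights of $W$, and it is free over $A[X^{\pm1}]$. Let $\partial_if=(f-s_if)/(X_i-X_{i+1})$, so that $\pi_i^*\pi_{i*}=\partial_i\circ X_i$ on $\cP$. Put
\[
\mathsf L_i=\partial_i\circ(X_i-\bq X_{i+1}),\qquad
\mathsf M_i=(1-\bq X_{i+1}/X_i)\circ\partial_i\circ X_i,\qquad
\Delta(X)=\prod_{i<j}(1-\bq X_j/X_i).
\]
Then $\mathsf M_i\Delta(X)=\Delta(X)\mathsf L_i$. Define $\mathsf L'_j,\mathsf M'_j,\Delta(Y)$ likewise. The $\mathsf L_i-1$ are the Demazure--Lusztig operators of the polynomial representation \cite[Theorem 7.2.16]{CG}. Conjugating by $\Delta$, we see that $C_i\mapsto\mathsf M_i$, $C'_j\mapsto\mathsf M'_j$ makes $\cP$ a bimodule. The symmetrizer formula \cite[\S5.5]{Mac} becomes
\begin{equation}\label{eq:sym}
\sum_{u\in\fS_{(r,m]}}T'_u=\prod_{r<i<j\le m}(1-\bq Y_j/Y_i)\circ\pi^*\pi_*\quad\text{on }\cP,
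\end{equation}
where $\pi$ forgets the $D^j$ with $j>r$. If $M$ is closed, let
\[
\jmath:K(\cY(M))\to K(\Sigma\times\cB)=\cP
\]
be the direct image. By construction $\jmath$ commutes with all the operators.

\subsection{A stratification}
Let $\Sigma_d$ (resp.\ $\Sigma_{\le d}$) be the locus where $\C[z]v$ has dimension $d$ (resp.\ at most $d$). Put $\cY_d=\cY(\Sigma_d)$ and $\cY_{\le d}=\cY(\Sigma_{\le d})$. The latter is closed in $\cY$.

Fix $d$, a decomposition $V=V'\oplus V''$, and a basis $b_1,\dots,b_d$ of $V'$. Put $W'=V'\oplus V_0$. The map $(v,zv,\dots,z^{d-1}v)$ sends $\Sigma_d$ to the homogeneous space of independent $d$-tuples in $V$. Let $\Sigma_d^\circ$ be its fiber over $(b_j)$, and put $\cZ=\cY(\Sigma^\circ_d)$. The stabilizer of $(b_j)$ in $\bG$ has the Levi factor $Q=\GL(V'')\times\Gm$, where $s$ acts on $b_j$ by $s^{k+2j-1}$. Therefore
\[
K(\cY_d)=K^Q(\cZ),
\]
compatibly with the operators, and $R$ acts through the map \eqref{eq:Rd}.

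On $\Sigma_d^\circ$ we have block forms with respect to $V'\oplus V''$ and $W'\oplus V''$:
\[
z=\begin{pmatrix}z'&\zeta\\0&z''\end{pmatrix},\qquad
y=\begin{pmatrix}y'&\zeta+e\otimes\xi''\\0&z''\end{pmatrix},\qquad\xi=(\xi',\xi'').
\]
Here $z'$ is a companion matrix, $y'$ depends only on $(z',\xi',c)$, and $\xi',c,z'',\zeta,\xi''$ are arbitrary.

Let $\Gamma\subset\check G\times\check H$ be the group of pairs which preserve $V'$ and $W'$ and agree on $V/V'=W/W'=V''$. A point of $\cB$ induces flags $E',D'$ in $V',W'$ and two flags $E'',D''$ in $V''$. Let $\alpha$ be the set of $i$ for which $E^{i-1}$ and $E^i$ have different images in $V''$. Define $\beta$ similarly from $D$. The relative position of $E''$ and $D''$ is a bijection $\rho:\alpha\to\beta$. These partial bijections index the $\Gamma$-orbits $O_\rho$ on $\cB$, and there are $\binom nr\binom mrr!$ of them. Let $\cZ_\rho$ be the scheme-theoretic preimage of $O_\rho$ in $\cZ$.

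\begin{lemma}\label{l:cells}
Each $\cZ_\rho$ is smooth and irreducible of dimension $2d+k+r^2+(d+1)r$. The group $K^Q(\cZ_\rho)$ is free of rank $r!$ over $R_d$, and the structure sheaf generates it over $A[X^{\pm1}]$.
\end{lemma}

\begin{proof}
Order the basis of $W'$ as $e_1,\dots,e_k,b_1,\dots,b_d$. Then $y'$ sends each vector except the last to its successor, modulo the vectors preceding that successor. So $e$ is cyclic for $y'$. A Schur complement computation gives
\[
\det(u-y')=\det(u-z')\Bigl(u^k-\sum_jc_ju^{j-1}-\xi'\bigl((u-z')^{-1}v\bigr)\Bigr).
\]
As $v$ is cyclic for $z'$, the map $\xi'\mapsto\det(u-z')\,\xi'((u-z')^{-1}v)$ is an isomorphism onto the polynomials of degree $<d$. By Euclidean division, the two characteristic polynomials are therefore free coordinates on the space of triples $(z',\xi',c)$. Over any base, the stable complete flags of an endomorphism with a cyclic vector correspond to the ordered factorizations of its characteristic polynomial into monic linear factors. Hence the scheme of $(z',\xi',c,E',D')$ with $E',D'$ stable is $\mathbb A^{2d+k}$, with a linear action of $Q$.

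Let $\cZ''$ classify the triples $(z'',E'',D'')$ where the flags are stable and in the given relative position. It has dimension $r^2$. It is a vector bundle over a homogeneous space of $\GL(V'')$ whose stabilizer is connected, solvable and of maximal rank.

Fix a point of $\mathbb A^{2d+k}\times\cZ''$. Let $E_0$ be the flag obtained by interleaving $E'$ and $E''$ according to $\alpha$. The flags of type $\alpha$ inducing $E',E''$ are the $(1+a)E_0$ with $a\in\Hom(V'',V')/\fu_E$, where $\fu_E$ consists of the maps preserving $E_0$. Similarly $D$ is given by $b\in\Hom(V'',W')/\fu_D$. The flags $E$ and $D$ are stable exactly on the kernel of the linear map
\[
(\zeta,\xi'',a,b)\mapsto\bigl(\zeta+z'a-az'',\ \ \zeta+e\otimes\xi''+y'b-bz''\bigr)
\]
with values in $\Hom(V'',V')/\fu_E\oplus\Hom(V'',W')/\fu_D$.

We claim that this map is surjective. The variable $\zeta$ accounts for the first summand. So it is enough to show that the elements $e\otimes\xi''+y'b-bz''$ fill $\Hom(V'',W')$. A map $\gamma:W'\to V''$ orthogonal to all of them under the trace pairing satisfies $\gamma e=0$ and $\gamma y'=z''\gamma$. Since $e$ is cyclic, $\gamma=0$.

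Thus $\cZ_\rho$ is a $Q$-equivariant vector bundle of rank $(d+1)r$ over $\mathbb A^{2d+k}\times\cZ''$. By the Thom isomorphism, $K^Q(\cZ_\rho)=A[X_i^{\pm1}\mid i\in\alpha]$.
\end{proof}

\subsection{Generators}
Let $\Omega_d\subset\cB$ be the smooth closed subvariety where $D^i=E^i\oplus V_0$ for all $i\le r$. Let $\cV_d\subset\Sigma\times\Omega_d$ be the vector subbundle given by $v\in E^r$ and $z\in\fb_E$. On $\cV_d$ the endomorphism $y$ preserves $D^0,\dots,D^r$. It defines a section of $\bq^{-1}\End(D^r)/\fb$, where $\fb$ is the stabilizer of the flag in $D^r$. This section vanishes on $\cV_d\cap\cY$, which lies in $\cY_{\le d}$. Let $\psi_d\in K(\cY_{\le d})$ be the class of its Koszul complex. Taking the product of the Euler classes, we get
\begin{equation}\label{eq:psi}
\jmath(\psi_d)=\prod_{i\le r}(1-s^{k+1}X_i^{-1})\cdot\Delta(X)\cdot\prod_{r<i<j\le m}(1-\bq Y_j/Y_i)\cdot[\cO_{\Omega_d}].
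\end{equation}
By Lemma \ref{l:cells}, $\dim\cY_d=nd+\dim\cZ=n^2+n+k+d\le\dim\Sigma$. So the section is regular for $d=n$, and $\psi_n=[\cO_\cY]$.

\begin{proposition}\label{p:gen}
The group $K(\cY_{\le d})$ is generated by $\psi_0,\dots,\psi_d$. The $R_d$-module $K(\cY_d)$ is spanned by $\nu_d$ elements.
\end{proposition}

\begin{proof}
The second assertion follows from Lemma \ref{l:cells}. For the first, by induction on $d$, it suffices to show that the restriction of $\psi_d$ generates $K^Q(\cZ)$. Let $\mathcal G$ be the subgroup it generates. We show by induction on $\dim O_\rho$ that $\mathcal G$ contains all classes supported over $\overline{O_\rho}$. By Lemma \ref{l:cells}, it is enough to find one class supported over $\overline{O_\rho}$ which lies in $\mathcal G$ and restricts to the structure sheaf of $\cZ_\rho$.

Suppose first that $\rho$ is the identity of $\{1,\dots,r\}$. Over $\Sigma_d^\circ$, the conditions defining $\cV_d$ force $E^r=V'$. So the part of $\cV_d$ over $\Sigma_d^\circ$ is the locus $z\in\fb_E$ in $\Sigma_d^\circ\times O_\rho$. It is smooth of dimension $\dim\cZ_\rho+\binom{d+k}2$, the flag $D'$ being unconstrained. The section defining $\psi_d$ cuts out $\cZ_\rho$ in it, and is therefore regular. Hence $\psi_d$ restricts to $[\cO_{\cZ_\rho}]$.

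For any other $\rho$, one of the following cases occurs. In each we single out a line in a two-dimensional subquotient of one of the flags.
\begin{enumerate}
\item There is $i\notin\alpha$ with $i+1\in\alpha$. Take the image of $E^{i-1}\cap V'$ in $E^{i-1}/E^{i+1}$.
\item There is $j\notin\beta$ with $j+1\in\beta$. Take the image of $D^{j-1}\cap W'$ in $D^{j-1}/D^{j+1}$.
\item We have $\alpha=\beta=\{1,\dots,r\}$ and $\rho(i)>\rho(i+1)$ for some $i$. Take the image of $E^{i-1}\cap D^{\rho(i+1)}$ in $E^{i-1}/E^{i+1}$.
\end{enumerate}
Let $\pi$ and $C$ be the corresponding projection and operator. Replacing the forgotten member of the flag by the one given by this line leads to an orbit $O_{\rho'}$. The $\PP^1$-bundle $\pi^{-1}\pi(O_\rho)$ is the union of the section $O_{\rho'}$ and its complement $O_\rho$. In particular $\dim O_{\rho'}=\dim O_\rho-1$. On $\cZ_\rho$ the chosen line is stable, because it is built from stable subspaces. So $\cZ_\rho$ is contained in the $\PP^1$-bundle $\mathbf P=\pi^{-1}\pi(\cZ_{\rho'})$.

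Let $\gamma$ be the class of the structure sheaf of the closure of $\cZ_{\rho'}$. By induction $\gamma\in\mathcal G$. The class $C\gamma$ is supported over $\overline{O_\rho}$. Over $\pi(O_\rho)$ we have $\pi^*\pi_*\gamma=[\cO_{\mathbf P}]$. The section defining $C$ cuts out $\cZ_\rho$ in $\mathbf P\smallsetminus\cZ_{\rho'}$. By Lemma \ref{l:cells}, this is a smooth divisor in a smooth irreducible variety. Hence $C\gamma$ restricts to $[\cO_{\cZ_\rho}]$.
\end{proof}

\section{Howe correspondence in terms of \texorpdfstring{$K(\cY)$}{K(Y)}}\label{s:main}

\begin{theorem}\label{t:B}
The operators of \S\ref{s:Y} make $K(\cY)$ a bimodule, and $\jmath:K(\cY)\to\cP$ is injective. There is an isomorphism of bimodules
\[
K(\cY)\iso\cS\cong\KDP
\]
which sends $[\cO_\cY]$ to $I_0$ and induces $K(\cY_{\le d})\iso\cS_{\le d}$ for every $d$.
\end{theorem}

\subsection{The proof of Theorem \ref{t:B}}
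Let $\Omega\cong\cB_{\check G}$ be the subvariety of $\Omega_0$ where $D^{n+j}=x^jV_0$ for all $j$. Put $\theta=\Delta(X)[\cO_\Omega]\in\cP$, and let $[k]!=\sum_{u\in\fS_k}\bq^{\ell(u)}$.

\begin{lemma}\label{l:theta}
There is a morphism of bimodules $\vartheta:\cI\to\cP$ with $\vartheta(\one)=[k]!\,\theta$, and
\[
\jmath(\psi_d)=\prod_{i\le r}(-s^{k+1}X_i^{-1})\cdot\vartheta(\eta_d).
\]
\end{lemma}

\begin{proof}
We check that $\theta$ satisfies \eqref{eq:rel}. The relations for the $Y_j$ are isomorphisms of line bundles on $\Omega$. Let $i<n$. Both $\pi_i$ and $\pi'_i$ are closed immersions on $\Omega$, and $\pi_i^{-1}\pi_i(\Omega)=(\pi'_i)^{-1}\pi'_i(\Omega)$. Call this variety $\Omega^i$. Then
\[
\mathsf M_i\theta=\Delta(X)\,\mathsf L_i[\cO_\Omega]=\Delta(X)(1-\bq Y_{i+1}/Y_i)[\cO_{\Omega^i}]=\mathsf M'_i\theta .
\]
Let $j>n$. Then $\mathsf M'_j[\cO_\Omega]$ is the Koszul class of the section induced by $x$ on $\Omega\times\PP^1$. Since $x$ is a non-zero nilpotent on $D^{j-1}/D^{j+1}$, this section vanishes only along $\Omega$, to order two. The conormal line of $\Omega$ has class $Y_{j+1}/Y_j=\bq$. Hence $\mathsf M'_j\theta=(1+\bq)\theta$, as required.

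The projection $\pi$ of \eqref{eq:sym} is a closed immersion on $\Omega$, and $\pi^{-1}\pi(\Omega)=\Omega_d$. Thus \eqref{eq:sym} and \eqref{eq:psi} give
\[
\jmath(\psi_d)=\prod_{i\le r}(1-s^{k+1}X_i^{-1})\sum_{u\in\fS_{(r,m]}}T'_u\theta
=\prod_{i\le r}(1-s^{k+1}X_i^{-1})\,[k]!\,h_d\theta .\qedhere
\]
\end{proof}

By Proposition \ref{p:gen} and Lemma \ref{l:theta},
\begin{equation}\label{eq:image}
\jmath(K(\cY_{\le d}))=\vartheta(\cJ_{\le d}).
\end{equation}

Let us show that $\vartheta$ is injective. Let $\bT$ be the diagonal torus of $\bG$, so that $\cP=K^{\bT}(\cB_{\check H})$. The weights of $\bT$ on $W$ are distinct, so the fixed points are the coordinate flags and their classes are independent over $A[X^{\pm1}]$. Exactly $m!/k!$ of these flags are stable under $x$. They give classes in $K(\cY)$ supported over $0\in\Sigma$. Their images under $\jmath$ are the classes of the points multiplied by the Euler class of $\Sigma$, a non-zero element of $R$. By \eqref{eq:image}, the image of $\vartheta$ has rank at least $n!\,m!/k!$ over $R$. As $\cI$ is free of this rank, $\vartheta$ is injective.

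By \eqref{eq:image} and Theorem \ref{t:A}, we may now define surjections
\[
\Theta_d=s^{n(n-1)}P^{-1}\circ\vartheta^{-1}\circ\jmath:\ K(\cY_{\le d})\longrightarrow\cS_{\le d}.
\]
They are compatible with each other and with all the operators. From the exact sequence
\[
K(\cY_{\le d-1})\to K(\cY_{\le d})\to K(\cY_d)\to0
\]
and Lemma \ref{l:filt} we get an $R$-linear surjection $K(\cY_d)\to A[\cR_d]$. It is injective by Proposition \ref{p:gen} and Lemma \ref{l:count}. So an element of the kernel of $\Theta_d$ comes from the kernel of $\Theta_{d-1}$. By induction every $\Theta_d$ is bijective. In particular $\jmath$ is injective on $K(\cY)$, and the Hecke relations hold there. Finally $\jmath[\cO_\cY]=\vartheta(\eta_n)$, so $\Theta_n[\cO_\cY]=1_\Pi$. Together with Proposition \ref{p:ch}, this proves Theorem \ref{t:B}.\qed

\subsection{The classical bimodule}
Let $\cY^{\mathrm{nil}}\subset\cY$ be the locus where $z$ and $y$ are nilpotent. It is the analogue of the varieties considered in \cite{FGT,Sh}.

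\begin{corollary}\label{c:local}
Let $F$ be a non-Archimedean local field, and let $\Lambda$ be a commutative $A$-algebra in which $\bq=q$. The bimodule of $I_G\times I_H$-invariant $\Lambda$-valued Schwartz functions on $\Pi(F)$ is isomorphic to $K(\cY)\otimes_A\Lambda$. If $q-1$ is invertible in $\Lambda$, it is also isomorphic to $K(\cY^{\mathrm{nil}})\otimes_A\Lambda$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{t:B} and Proposition \ref{p:functions}. The eigenvalues of $z$ and $y$ along the flags are functions of weight $\bq$ on $\cY$. The complement of $\cY^{\mathrm{nil}}$ is stratified by pieces on which one of them is invertible. The equivariant K-groups of such a piece, in all degrees, are killed by $\bq-1$. By the localization sequence, $K(\cY^{\mathrm{nil}})\to K(\cY)$ becomes bijective when $\bq-1$ is inverted.
\end{proof}

\section{Comparison with the bimodule \texorpdfstring{$K(\cX)$}{K(X)}}\label{s:X}

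We give $K(\cX)=K(\cY(\cN))$ the convolution actions, normalized as in \S\ref{ss:conv}. Any other normalization twists this bimodule by algebra automorphisms of $\HH_G$ and $\HH_H$.

\begin{theorem}\label{t:C}
\leavevmode
\begin{enumerate}
\item If $m=n=1$, then $K(\cX)\cong\KDP$.
\item If $m=n+1$, then $\KDP$ is isomorphic to $K(\cX)$ twisted by the Iwahori--Matsumoto involutions of $\HH_G$ and $\HH_H$.
\item In all other cases, no twist of $K(\cX)$ is isomorphic to $\KDP$. This remains true after specializing $s$ to any $s_0\in\C^\times$ which is not a root of unity.
\end{enumerate}
\end{theorem}

For (3) it is enough to treat the specialized bimodules. We denote specialization by a subscript $\C$, and in this section $q=s_0^2$.

\subsection{The case \texorpdfstring{$m=n$}{m=n}}
Here $\cI$ is free of rank one over $\HH_G$, and its sub-bimodules correspond to the two-sided ideals. The group $K(\cX)$ is the K-group of the Steinberg variety, so it is also free of rank one over $\HH_G$. If $n=1$, then $\eta_1=\one$ and $\cS\cong\cI=K(\cX)$. This proves (1).

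Let $n\ge2$. Every twist of $K(\cX)_\C$ is free over the center $R_\C$. We show that $\cS_\C$ is not. This reflects the known failure of projectivity of the Weil representation, see \cite{CLLTZ}.

The proof that $P$ is injective on $\cS$ applies to $\cS_\C$. So $\cS_\C$ is isomorphic to the two-sided ideal $J\subset\HH_{G,\C}$ generated by the elements $P_d\sum_{u\in\fS_{(r,n]}}T_u$. Let $Z\subset\operatorname{Spec}R_\C$ be the support of $\HH_{G,\C}/J$. Since $P\in J$, it lies in the irreducible hypersurface $P=0$. It is not empty, because the character $T_i\mapsto-1$, $X_i\mapsto s_0^{3-2i}$ kills every generator of $J$.

At a general point of this hypersurface we have $x_i/x_j\ne1,q$ for $i\ne j$. The only simple module with such a central character is the principal series \cite{Kato}. It is free over the finite Hecke algebra, so it is not killed by $\sum_{u\in\fS_n}T_u\in J$. Hence $Z$ has codimension at least two. If $J$ were free over $R_\C$, then $Z$ would be the zero set of the determinant of $J\to\HH_{G,\C}$. This is a contradiction.

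\subsection{The case \texorpdfstring{$m=n+1$}{m=n+1}}
Here $x=0$, the map $y$ identifies $\Sigma$ with $\hd$, and $\Gm$ acts trivially on $\cB$. The variety $\cY$ is the kernel of the map of vector bundles on $\cB$
\[
f:\fb_D\to\gd/\fb_E,\qquad y\mapsto z .
\]
Under the trace forms, its transpose is the natural map $f^t:\fn_E\to\hd/\fn_D$. The kernel of $f^t$ has the same points as $\cY(\cN)$. Direct image into $\fb_D$ and $\fn_E$, followed by the Thom isomorphism, gives maps
\[
u_\cY:K(\cY)\to\cP,\qquad u_\cX:K(\cX)\to\cP .
\]
We have $\jmath=\Delta(Y)u_\cY$ on $K(\cY)$, and $\jmath=\epsilon\,\Delta(X)u_\cX$ on $K(\cX)$ for a non-zero $\epsilon\in R$. These factors are not zero divisors. For $\Delta(Y)$ this holds because it is a polynomial in $s$ with constant term $1$, and $\cP=K^{\check G}(\cB)[s^{\pm1}]$. Therefore
\begin{equation}\label{eq:inter}
u_\cY\text{ carries }(C_i,C'_j)\text{ to }(\mathsf M_i,\mathsf L'_j),\qquad
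u_\cX\text{ carries }(C_i,C'_j)\text{ to }(\mathsf L_i,\mathsf M'_j).
\end{equation}
By Theorem \ref{t:B}, $u_\cY$ is injective.

Apply Lemma \ref{l:koszul} of the Appendix to $f$ with the inverse action of $\Gm$, so that $\ker f^t$ carries the usual action. It shows that $u_\cX$ is injective, and that its image is obtained from the image of $u_\cY$ by $s\mapsto s^{-1}$. The image of $u_\cY$ is an ideal. It is stable under passing to dual bundles, because derived duality on the smooth variety $\fb_D$ preserves supports. Hence the $A$-linear involution $\omega:X_i\mapsto X_i^{-1}$, $Y_j\mapsto Y_j^{-1}$ exchanges the two images. So does the involution
\[
\Psi=\prod_iX_i^{i-n}\prod_jY_j^{j-m}\circ\omega .
\]
The Leibniz rule gives
\[
\omega\,\mathsf L_i\,\omega=\partial_i\circ(\bq X_i-X_{i+1})=1+\bq-(X_i-\bq X_{i+1})\,\partial_i .
\]
Since $\prod_aX_a^{n-a}$ is $X_i$ times an $s_i$-invariant monomial, we get $\Psi\mathsf L_i\Psi=1+\bq-\mathsf M_i$. Likewise $\Psi\mathsf M'_j\Psi=1+\bq-\mathsf L'_j$. By \eqref{eq:inter}, the $A$-linear bijection $u_\cY^{-1}\Psi u_\cX:K(\cX)\to K(\cY)$ carries
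\[
C_i,\ C'_j,\ X_i,\ Y_j\qquad\text{to}\qquad1+\bq-C_i,\ \ 1+\bq-C'_j,\ \ X_i^{-1},\ \ Y_j^{-1}.
\]
With Theorem \ref{t:B}, this proves (2).

\subsection{The case \texorpdfstring{$m\ge n+2$}{m>n+1}}
Evaluation at the zero matrix is a one-dimensional quotient of $\cS_\C$. The existence of such a quotient is unaffected by twisting. So the following proposition completes the proof of Theorem \ref{t:C}.

\begin{proposition}
If $k\ge2$, the bimodule $K(\cX)_\C$ has no one-dimensional quotient.
\end{proposition}

\begin{proof}
Suppose that $\lambda:K(\cX)_\C\to\C$ is non-zero and transforms by a character $\chi$. Fix a coordinate flag $E$. Then $K(\cX)=K^{\bT}(\cX_E)$, where $\cX_E$ classifies the pairs $(z,D)$ with $z\in\fn_E$ and $z+x\in\fb_D$. On $A[X^{\pm1}]$, the representation ring of $\bT$, the character $\chi$ is evaluation at some $a\in\bT$.

By Thomason's concentration theorem \cite[Th\'eor\`eme 2.1]{Th}, the direct image $K^{\bT}(\cX_E^a)\to K^{\bT}(\cX_E)$ becomes bijective after inverting the elements which do not vanish at $a$. So $\lambda$ is non-zero on the image of $K^{\bT}(\Xi)$ for some connected component $\Xi$ of the fixed locus $\cX_E^a$.

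On $\Xi$, the element $a$ acts on $D^{j-1}/D^j$ by a constant $y_j$. This line bundle is then a subquotient of the $y_j$-eigenspace of $a$ in $W$. So $\prod_\mu(Y_j-\mu)$ kills $K^{\bT}(\Xi)$, where $\mu$ runs through the weights of that eigenspace. It follows that $\chi(Y_j)=y_j$.

By the braid relations, the $\chi(T'_j)$ are all equal to $q$ or all equal to $-1$. Accordingly $y_{j+1}=qy_j$ for all $j$, or $y_{j+1}=q^{-1}y_j$ for all $j$. In both cases the $y_j$ are distinct. So $D$ is constant on $\Xi$, and it is a coordinate flag. Such a flag is stable under $z+x$ only if it is stable under $z$ and under $x$. Hence $\Xi$ is a vector space, and $\lambda[\cO_\Xi]\ne0$ by the Thom isomorphism.

As $D$ is stable under $x$, the vector $e_2=xe_1$ comes later in the flag than $e_1$. Its eigenvalue is $q$ times that of $e_1$. Since $q$ is not a root of unity, this excludes $y_{j+1}=q^{-1}y_j$. Therefore $\chi(C'_j)=1+q\ne0$ for all $j$.

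Choose $j$ such that $D^{j-1}/D^{j+1}$ is spanned by a basis vector of $V$ and a basis vector of $V_0$. On $\Xi$, the nilpotent map $z+x$ preserves both lines, so it is zero on this plane. Varying $D^j$ thus gives a subvariety $\Xi\times\PP^1$ of $\cX_E$. The class $Y_{j+1}[\cO_{\Xi\times\PP^1}]$ has degree $-1$ on the fibers, so it is killed by $\pi'_{j*}$ and hence by $C'_j$. It follows that $\lambda[\cO_{\Xi\times\PP^1}]=0$. But $[\cO_\Xi]=(1-\mu^{-1}Y_{j+1})[\cO_{\Xi\times\PP^1}]$, where $\mu$ is the weight of $D^{j-1}/D^j$ on $\Xi$. So $\lambda[\cO_\Xi]=0$, a contradiction.
\end{proof}

\section{Appendix}

\subsection{Normalization of the convolution action}\label{ss:conv}
Let $\widetilde{\mathfrak g}$ classify the pairs $(z,E)$ with $z\in\fb_E$. Let $\widetilde\cN\subset\widetilde{\mathfrak g}$ be the Springer resolution, and put $\St=\widetilde\cN\times_\cN\widetilde\cN$. Let $p$ be the map from $\widetilde{\mathfrak g}$ to its analogue for flags with $E^i$ omitted. On sheaves with support, the operator $C_i$ of \S\ref{s:Y} is $Lp^*Rp_*$ applied in the factor $\widetilde{\mathfrak g}$.

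By base change, an operation in the first factor commutes with convolution in the second. So $C_i$ is convolution with the element $c_i\in K(\St)$ obtained by applying $C_i$ to the structure sheaf of the diagonal. On $K(\widetilde\cN)=A[X^{\pm1}]$ it acts by $\mathsf L_i$, because the direct image to $\gd\times\cB_{\check G}$ is multiplication by $(1-\bq)^n\Delta(X)$. The structure sheaf of the component $\St_i$ attached to $s_i$ acts by
\[
(1-\bq X_i/X_{i+1})\,\pi_i^*\pi_{i*}=X_{i+1}^{-1}(\mathsf L_i-1-\bq)X_i .
\]
By \cite[\S7.6]{CG}, the algebra $K(\St)$ acts faithfully on $K(\widetilde\cN)$, and it is generated by the line bundles on the diagonal and the $[\cO_{\St_i}]$. The polynomial representation of $\HH_G$ is faithful as well. Hence
\[
T_i\mapsto c_i-1,\qquad X_i\mapsto[E^{i-1}/E^i]
\]
is an isomorphism $\HH_G\iso K(\St)$. This is our normalization of the Kazhdan--Lusztig--Ginzburg isomorphism: $T_i$ acts on $[\cO_{\widetilde\cN}]$ by $\bq$. We use the same one for $H$. Right actions are turned into left actions by exchanging the two factors of $\St$.

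\subsection{Linear Koszul duality in K-theory}
Let $f:\cA\to\cA'$ be a morphism of equivariant vector bundles on a $\bG$-variety $B$. Write $\ker f$ for its kernel, a closed subscheme of the total space $\cA$. Let $u_f:K(\ker f)\to K(\cA)=K(B)$ be the direct image. The next lemma is a K-theoretic form of the linear Koszul duality of Mirkovi\'c and Riche, who also related this duality to the Iwahori--Matsumoto involution \cite{MR}. We give a direct proof of the statement we need.

\begin{lemma}\label{l:koszul}
There is a surjective homomorphism $\kappa:K(\ker f)\to K(\ker f^t)$ such that $u_{f^t}\circ\kappa=u_f$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be an equivariant coherent sheaf on $\ker f$. Pull it back to $\cA\oplus\cA'^*$, whose points we write $(a,b)$. On $\bigwedge\cA^*\otimes\mathcal M$ consider the odd operator
\[
\mathrm d_\lambda=(\text{contraction with }a)+\lambda\,f^t(b)\wedge\,,\qquad\lambda\in\C .
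\]
Its square is $\lambda\langle b,f(a)\rangle$, which is zero on $\mathcal M$. Exterior multiplication by $\cA^*$ gives homotopies which show that the coordinates of $a$ kill the cohomology. For $\lambda=1$, contraction with $\cA$ shows that the coordinates of $f^t(b)$ kill it too. We may therefore put
\[
\kappa[\mathcal M]=[H^{\mathrm{even}}(\mathrm d_1)]-[H^{\mathrm{odd}}(\mathrm d_1)]\in K(\ker f^t).
\]
This is additive in exact sequences.

Now regard $\lambda$ as a coordinate on $\mathbb A^1$. The cohomology is then coherent on $\cA'^*\times\mathbb A^1$, and the terms of the complex are flat over $\mathbb A^1$. By homotopy invariance, the class of the cohomology of $\mathrm d_\lambda$ in $K(\cA'^*)=K(B)$ does not depend on $\lambda$. For $\lambda=0$ the complex is the Koszul complex of the zero section of $\cA$, and this class is $u_f[\mathcal M]$. Thus $u_{f^t}\kappa=u_f$.

The construction commutes with direct images from closed invariant subvarieties of $B$ and with restrictions to open ones. By Noetherian induction, it suffices to prove surjectivity when $f$ has constant rank. Then $\ker f$ and $\ker f^t$ are vector bundles. Let $\mathcal M$ be the pull-back of a sheaf $\mathcal F$ on $B$. Locally our complex is the tensor product of $\mathcal F$, the Koszul complex of the zero section of $\ker f$, and the dual Koszul complex of $\ker f^t\subset\cA'^*$. So $\kappa[\mathcal M]$ is, up to sign, the pull-back of $\mathcal F\otimes\det(\operatorname{im}f^t)$. The Thom isomorphism gives surjectivity.
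\end{proof}

\end{document}
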